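\documentclass[11pt, reqno, a4paper]{amsart}
\usepackage{amssymb, amsmath, amsthm, enumerate, bm, hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathop{\mathbb{E}}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vc}{\mathbf{c}}
\newcommand{\vm}{\mathbf{m}}
\newcommand{\vr}{\mathbf{r}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vy}{\mathbf{y}}
\newcommand{\vz}{\mathbf{z}}
\newcommand{\vF}{\mathbf{F}}
\newcommand{\vP}{\mathbf{P}}
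\newcommand{\valpha}{\bm{\alpha}}
\newcommand{\vbeta}{\bm{\beta}}
\newcommand{\vgamma}{\bm{\gamma}}
\newcommand{\vxi}{\bm{\xi}}
\newcommand{\vzeta}{\bm{\zeta}}
\newcommand{\eps}{\varepsilon}
\newcommand{\intd}{\,\mathrm{d}}
\newcommand{\meas}{\operatorname{meas}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\norm}[1]{\left\| #1\right\|}

\begin{document}

\title[Solution-free sets: a short proof]{A short proof of the density theorem for sums of binary forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Prendiville proved a doubly logarithmic density bound for subsets of $\Z^2$ in which every solution to an additive equation in a binary form is collinear. We give a short proof of his theorem, valid for a wider range of the number of variables. The mean value theorem required is proved in full, and the only exponential sum estimate we quote is Weyl's inequality in one variable.
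\end{abstract}

\maketitle

\section{Introduction}

Roth's method \cite{roth} bounds the density of a set with no non-trivial solutions to an equation that is invariant under translation and dilation. Smith \cite{smith} obtained bounds of this kind for diagonal systems of higher degree, and Prendiville \cite{prendiville} for equations in a binary form, with variables in a subset of $\Z^2$. In the non-linear setting most of the labour goes into counting solutions in a complete box, which calls for a version of Vinogradov's mean value theorem. In this paper we give a short treatment of the mean value theorem, the count and the density bound.

We begin with the terminology of \cite{prendiville}. Let $\Phi\in\Z[x,y]$ be a binary form of degree $k\geq 2$, and put $\Phi^{u,v}=\partial_x^u\partial_y^v\Phi$. For non-zero integers $c_1,\dots,c_s$, consider the system
\begin{equation}\label{system}
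c_1\Phi^{u,v}(\vx_1)+\dots+c_s\Phi^{u,v}(\vx_s)=0\qquad(0\leq u+v<k).
\end{equation}

\begin{definition}
Let $V_d$ be the rational span of the derivatives $\Phi^{u,v}$ with $u+v=k-d$. The \emph{differential dimension} and \emph{differential degree} of $\Phi$ are
$$
N=\sum_{d=1}^k\dim V_d\qquad\text{and}\qquad K=\sum_{d=1}^k d\dim V_d .
$$
\end{definition}

\begin{definition}
The tuple $\vc=(c_1,\dots,c_s)$ is a \emph{non-singular choice of coefficients} for $\Phi$ if, over $\R$ and over every $\Q_p$, the system \eqref{system} has a solution at which its Jacobian has rank $N$. A tuple $(\vx_1,\dots,\vx_s)$ is \emph{diagonal} if its entries lie on a common affine line.
\end{definition}

With $[X]=\{1,\dots,\lfloor X\rfloor\}$, the result for a single equation reads as follows.

\begin{theorem}\label{single theorem}
Let $\Phi\in\Z[x,y]$ be a binary form of degree $k\geq2$, and let $s\geq\frac12(k+1)(k+2)^2$. Let $\vc\in\Z^s$ be a non-singular choice of coefficients for $\Phi$ whose entries sum to zero. If $X\geq3$ and $A\subset[X]^2$, and every solution in $A^s$ of
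\begin{equation}\label{single}
c_1\Phi(\vx_1)+\dots+c_s\Phi(\vx_s)=0
\end{equation}
is diagonal, then $|A|\ll_{\vc,\Phi}X^2(\log\log X)^{-1/(s-1)}$.
\end{theorem}

\begin{remark}
Our main result is Theorem \ref{main theorem}, which gives the same bound for the system \eqref{system} whenever $s\geq 2N(k+1)+3$. This contains the main theorem of \cite{prendiville}, Theorem 5.1 there, which assumes that $s\geq kN(\log K+\log\log K+27)$. Powers of linear forms need no separate treatment.
\end{remark}

What is new here is the proof. Parsell, Prendiville and Wooley \cite{ppw} removed the logarithm from the number of variables, and extended the density theorem to general translation-dilation invariant systems, by means of Wooley's efficient congruencing \cite{wooley12}. Taking their asymptotic formula as an input, Henriot \cite{henriot} obtained density bounds of the shape $(\log X)^{-c}$ when $s>\max\{2N(k+1),K^2+2\}$. Decoupling gives sharp mean value estimates for cubic forms \cite{guo} and for many monomial systems \cite{gzk}, by deeper arguments. The closest earlier work is \cite{ppw}, and we use the following case of Theorem 2.1 of that paper, for which we give a new proof. Let $J_{t,\Phi}(X)$ count the $\vx_j,\vy_j\in[X]^2$ with
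$$
\sum_{j=1}^t\bigl(\Phi^{u,v}(\vx_j)-\Phi^{u,v}(\vy_j)\bigr)=0\qquad(0\leq u+v<k).
$$

\begin{theorem}\label{mean value theorem}
If $t=N(k+1)$, then $J_{t,\Phi}(X)\ll_{\Phi,\eps}X^{4t-K+\eps}$ for every $\eps>0$.
\end{theorem}

Three changes account for most of the saving over \cite{prendiville} and \cite{ppw}.
\begin{enumerate}[(i)]
\item We never count singular solutions. At each frequency we pass to the residue class which maximises a weighted exponential sum. Non-singularity then follows from linear algebra, and Hensel's lemma suffices to count solutions of congruences. This replaces the Jacobian analysis of \cite[\S2]{prendiville} and the conditioning process of \cite{ppw}.
\item We use one fixed prime, and work only at scales where the mean value sets a record. The iteration of \cite{ppw} then reduces to the single inequality \eqref{recursion}, with no parameters to track.
\item We remove the factor $X^\eps$ by comparing large values at two scales. Weyl's inequality with unspecified exponents is enough for this. We therefore need neither the large sieve argument of \cite[\S3]{prendiville} and \cite[\S10]{ppw}, nor estimates for complete sums and oscillatory integrals.
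\end{enumerate}

Several ideas are borrowed. The congruencing step in Lemma \ref{congruencing}, and the use of H\"older's inequality that follows it, come from \cite{wooley12,ppw}. Lemmas \ref{stopping} and \ref{transversality} are a form of the broad--narrow dichotomy of Bourgain and Guth \cite{bg}. Other streamlined forms of efficient congruencing, in one dimension, are due to Heath-Brown \cite{hb}, Wooley \cite{wooley19}, and Guo, Li, Yung and Zorin-Kranich \cite{glyz}. Wooley \cite[\S8]{wooley99} estimated sums over binary forms using one-variable results. Deducing convergence of the singular series and integral from a mean value is also a known device; see Brandes and Wooley \cite{bw}, who credit an argument of Heath-Brown and Skorobogatov. Finally, \S\ref{density section} follows Roth's original formulation \cite{roth}, with polynomial phases flattened on progressions as in Gowers \cite{gowers} and \cite[\S5]{prendiville}.

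\subsection{Notation}

From now on $X$ is a positive integer. Implicit constants may depend on $\Phi$, $\vc$ and $\eps$. We write $\E$ for an average, $e(\theta)=e^{2\pi i\theta}$, $\norm{\theta}$ for the distance from $\theta$ to $\Z$, and $\oint$ for integration over $\T^N=\R^N/\Z^N$. Every $V_d$ is non-zero, so $N\geq k$ and $K<kN$. In particular
\begin{equation}\label{sizes}
K+1\leq kN,\qquad kN\geq4 .
\end{equation}

Choose a $\Z$-basis of each lattice $V_d\cap\Z[x,y]$, and list all these forms as $\vF=(F_1,\dots,F_N)$ in decreasing order of their degrees $k_i$. With this choice the $F_i$ remain linearly independent modulo every prime. Put $\Delta_q=\operatorname{diag}(q^{k_1},\dots,q^{k_N})$, so that $\det\Delta_q=q^K$. Taylor's formula gives
\begin{equation}\label{invariance}
\vF(\vxi+q\vy)=\vF(\vxi)+\Xi_{\vxi}\Delta_q\vF(\vy),
\end{equation}
where $\Xi_{\vxi}$ is unitriangular, and has integer entries when $\vxi\in\Z^2$. The system \eqref{system} is equivalent to the vanishing of
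$$
\vP(\vx_1,\dots,\vx_s)=c_1\vF(\vx_1)+\dots+c_s\vF(\vx_s).
$$
If $c_1+\dots+c_s=0$ and $q\neq0$, then replacing each $\vx_j$ by $\vxi+q\vx_j$ multiplies $\vP$ by $\Xi_{\vxi}\Delta_q$. This substitution therefore preserves solutions, and preserves non-singular solutions.

Our exponential sums are normalised to have modulus at most $1$. Set
$$
f(\valpha)=f(\valpha;X)=\E_{\vx\in[X]^2}e(\valpha\cdot\vF(\vx)),\qquad w=2N(k+1).
$$
By orthogonality, Theorem \ref{mean value theorem} asserts that
\begin{equation}\label{mean value}
\oint|f(\valpha;X)|^w\intd\valpha\ll X^{-K+\eps}.
\end{equation}

\section{The Mean Value Theorem}

Fix a prime $p>(2k)^4$. Since $J_{t,\Phi}(X)$ is non-decreasing in $X$, it suffices to prove \eqref{mean value} for $X=p^n$. For $0\leq b\leq n$, a \emph{cell of level $b$} is the intersection of $[p^n]^2$ with a residue class modulo $p^b$. It has the form $B=\vxi+p^b[p^{n-b}]^2$ with $\vxi\in\Z^2$. Its \emph{children} are the cells of level $b+1$ that it contains. Write
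$$
f_B(\valpha)=\E_{\vx\in B}e(\valpha\cdot\vF(\vx)),\qquad \phi_B=|f_B|^{2N}.
$$
If $b<n$, then $f_B$ is the average of $f_{B'}$ over the $p^2$ children $B'$ of $B$.

\begin{definition}
A cell $B$ is \emph{broad} at $\valpha$ if $|f_{B'}(\valpha)|\leq p^{3/4}|f_B(\valpha)|$ for every child $B'$ of $B$. Put $\psi_B(\valpha)=\phi_B(\valpha)$ if $B$ is broad at $\valpha$, and $\psi_B(\valpha)=0$ otherwise.
\end{definition}

Our first lemma replaces any cell by broad ones, with a weight that decays quickly as the level grows.

\begin{lemma}\label{stopping}
If $D$ is a cell of level $l$ and $t\geq k$, then
$$
\phi_D^t\leq\sum_{b=l}^np^{-(K+1)(b-l)}\E_{\substack{B\subset D\\ B\text{ of level }b}}\psi_B^t .
$$
\end{lemma}

\begin{proof}
Given $\valpha$, choose a cell $B\subset D$, of level $b$ say, which maximises $p^{-3b/4}|f_B(\valpha)|$. Comparison with its children shows that $B$ is broad at $\valpha$. Comparison with $D$ then gives $\phi_D(\valpha)^t\leq p^{-3Nt(b-l)/2}\psi_B(\valpha)^t$. There are $p^{2(b-l)}$ cells of level $b$ in $D$, and $\frac32Nt-2\geq kN\geq K+1$ by \eqref{sizes}.
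\end{proof}

Call $(\vv_1,\dots,\vv_N)\in(\F_p^2)^N$ \emph{transversal} if the $2N$ vectors $\partial_x\vF(\vv_i)$, $\partial_y\vF(\vv_i)$ span $\F_p^N$. The entries $\vv_i$ need not be distinct. For a cell $A=\vxi+p^a[p^{n-a}]^2$ with $a<n$, let $A_{\vv}$ be the child consisting of the points $\vxi+p^a\vy$ with $\vy\equiv\vv\pmod p$.

\begin{lemma}\label{transversality}
For every cell $A$ of level less than $n$ we have
$$
\psi_A\leq4^N\sum_{(\vv_1,\dots,\vv_N)\text{ transversal}}\bigl|f_{A_{\vv_1}}\dotsm f_{A_{\vv_N}}\bigr|^2 .
$$
\end{lemma}

\begin{proof}
Suppose that $\psi_A(\valpha)\neq0$, and let $S$ be the set of $\vv$ with $|f_{A_{\vv}}(\valpha)|\geq\frac12|f_A(\valpha)|$. Since $f_A$ is the average of the $f_{A_{\vv}}$, broadness gives $1\leq\frac12+|S|p^{-2}p^{3/4}$. Thus $|S|\geq\frac12p^{5/4}>kp$.

If $\va\in\F_p^N$ is non-zero, then $\va\cdot\vF$ is a non-constant polynomial over $\F_p$ of degree at most $k<p$. One of its two partial derivatives is therefore non-zero. This derivative has at most $kp$ zeros in $\F_p^2$, so it does not vanish throughout $S$. Hence the vectors $\partial_x\vF(\vv)$, $\partial_y\vF(\vv)$ with $\vv\in S$ span $\F_p^N$. Selecting a basis from among them, we find a transversal tuple in $S^N$, and this tuple alone gives the inequality at $\valpha$.
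\end{proof}

The next lemma is the congruencing step. In the presence of a cell of level $b$, it refines another cell to level $kb$.

\begin{lemma}\label{congruencing}
Let $A$ and $B$ be cells of levels $a\leq b$, where $b\geq1$ and $(k+1)b\leq n$. Then
$$
\oint\psi_A\psi_B^k\intd\valpha\ll p^{K(a-b)}\max_{D\text{ of level }kb}\oint\phi_D\psi_B^k\intd\valpha .
$$
\end{lemma}

\begin{proof}
Write $A=\vxi+p^a[p^{n-a}]^2$ and $B=\vzeta+p^b[p^{n-b}]^2$. The lattice $\Lambda=\Xi_{\vzeta}\Delta_{p^b}\Z^N$ has index $p^{Kb}$ in $\Z^N$ and contains $p^{kb}\Z^N$. By \eqref{invariance} we have $\vF(B)\subset\vF(\vzeta)+\Lambda$. So if $\vgamma\cdot\Lambda\subset\Z$, the shift $\valpha\mapsto\valpha+\vgamma$ preserves $|f_{B'}|$ for every cell $B'\subset B$, and hence preserves $\psi_B$. It follows that
\begin{equation}\label{orthogonality}
\oint e(\valpha\cdot\vm)\psi_B(\valpha)^k\intd\valpha=0\qquad(\vm\in\Z^N\setminus\Lambda).
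\end{equation}

There are $O(1)$ transversal tuples, so by Lemma \ref{transversality} we may replace $\psi_A$ by $|G|^2$, where $G=f_{A_{\vv_1}}\dotsm f_{A_{\vv_N}}$ for one such tuple. Choose points $\vx_i=\vxi+p^a\vy_i\in A_{\vv_i}$ independently and uniformly at random, and put $\Sigma=\sum_i\vF(\vx_i)$. Then $G(\valpha)=\E e(\valpha\cdot\Sigma)$. We claim that each coset $\omega\in\Z^N/\Lambda$ satisfies
\begin{equation}\label{spread}
\Prob(\Sigma\in\omega)\leq p^Np^{K(a-b)}.
\end{equation}

As $n-a\geq kb$, each $\vy_i$ is uniformly distributed modulo $p^{kb}$ subject to $\vy_i\equiv\vv_i\pmod p$. By transversality and Hensel's lemma, $\sum_i\vF(\vy_i)$ is uniformly distributed over those classes modulo $p^{kb}$ which lie in one class modulo $p$. Each class modulo $p^{kb}$ therefore has probability at most $p^N p^{-kbN}$. Now $\Sigma=N\vF(\vxi)+T\sum_i\vF(\vy_i)$, where $T=\Xi_{\vxi}\Delta_{p^a}$ is an integer matrix of determinant $p^{Ka}$. The set of $\vm\in\Z^N$ with $N\vF(\vxi)+T\vm\in\omega$ is a union of classes modulo $p^{kb}$. It lies in a translate of the lattice $T^{-1}\Lambda$, of covolume $p^{K(b-a)}$, so it contains a proportion at most $p^{K(a-b)}$ of these classes. This proves \eqref{spread}.

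Let $D_i$ be the cell of level $kb$ containing $\vx_i$. Since $kb>a$, we have $D_i\subset A_{\vv_i}$. The cells $D_i$ determine $\Sigma$ modulo $p^{kb}$, and so determine its coset modulo $\Lambda$. Conditioning on them, we have $G=\sum_\omega G_\omega$, where
$$
G_\omega(\valpha)=\E\bigl(1_{\Sigma\in\omega}\,e(\valpha\cdot\Sigma)\bigr)=\E\bigl(1_{\Sigma\in\omega}\,f_{D_1}(\valpha)\dotsm f_{D_N}(\valpha)\bigr).
$$
The first expression and \eqref{orthogonality} show that $\oint|G|^2\psi_B^k=\sum_\omega\oint|G_\omega|^2\psi_B^k$. The second, with Cauchy--Schwarz, \eqref{spread} and the AM--GM inequality, gives
$$
\sum_\omega|G_\omega|^2\ll p^{K(a-b)}\E|f_{D_1}\dotsm f_{D_N}|^2\leq p^{K(a-b)}\frac1N\sum_{i=1}^N\E\phi_{D_i}.
$$
Integrating against $\psi_B^k$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mean value theorem}]
Put $m(n)=\oint|f(\valpha;p^n)|^w\intd\valpha$. If the theorem fails, then $p^{(K-\eta)n}m(n)$ is unbounded for some $\eta>0$. There are then infinitely many $n$ at which this sequence is at least as large as all its earlier terms. We consider only such $n$, and write $\mathrm{d}\mu=m(n)^{-1}\mathrm{d}\valpha$.

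Let $B$ be a cell of level $b$. By \eqref{invariance}, $|f_B|$ is the composition of $|f(\,\cdot\,;p^{n-b})|$ with a surjective endomorphism of $\T^N$, and such maps preserve measure. Hence, by the choice of $n$,
\begin{equation}\label{record}
\oint\psi_B^{k+1}\intd\mu\leq\oint\phi_B^{k+1}\intd\mu=\frac{m(n-b)}{m(n)}\leq p^{(K-\eta)b}.
\end{equation}
For $1\leq b\leq n$ define
$$
Z_n(b)=\max_{A,B}\ p^{-Ka}\oint\psi_A\psi_B^k\intd\mu ,
$$
where $B$ has level $b$ and $A$ has any level $a\leq b$. For $b>n$ put $Z_n(b)=0$. H\"older's inequality and \eqref{record} give $Z_n(b)\leq p^{Kb}$.

Suppose that $(k+1)b\leq n$. By Lemma \ref{congruencing} and H\"older's inequality, there are cells $B$ and $D$, of levels $b$ and $kb$, with
$$
Z_n(b)\ll p^{-Kb}\oint\phi_D\psi_B^k\intd\mu
\leq\Bigl(p^{-Kb}\oint\psi_B\phi_D^k\intd\mu\Bigr)^{1/k}\Bigl(p^{-Kb}\oint\psi_B^{k+1}\intd\mu\Bigr)^{1-1/k}.
$$
The second bracket is at most $p^{-\eta b}$ by \eqref{record}. In the first we apply Lemma \ref{stopping} to $\phi_D^k$, and use the definition of $Z_n$ with $B$ in the role of $A$. As $k-1\geq k/2$, we obtain a constant $C$, independent of $b$ and $n$, such that
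\begin{equation}\label{recursion}
Z_n(b)^k\leq Cp^{-k\eta b/2}\sum_{h\geq0}p^{-(K+1)h}Z_n(kb+h).
\end{equation}

Let $Z(b)=\limsup_nZ_n(b)$. The $h$th term of the sum in \eqref{recursion} is at most $p^{Kkb-h}$, so \eqref{recursion} holds for every $b\geq1$ with $Z$ in place of $Z_n$. Put $M=\max\{1,2C\}$, and suppose that for some real $\rho\leq K$ we have
\begin{equation}\label{bootstrap}
Z(b)\leq Mp^{\rho b}\qquad(b\geq1).
\end{equation}
Then \eqref{recursion} gives $Z(b)^k\leq2CMp^{k(\rho-\eta/2)b}$. Since $2CM\leq M^k$, the bound \eqref{bootstrap} holds with $\rho-\eta/2$ in place of $\rho$. It holds for $\rho=K$, and hence for arbitrarily negative $\rho$. Thus $Z(b)=0$ for every $b\geq1$.

On the other hand, by convexity $|f|^w$ is at most the average of $\phi_D^{k+1}$ over the cells $D$ of level $1$. For $B$ of level $b\geq1$ we have $\oint\psi_B^{k+1}\intd\mu\leq p^{Kb}\min\{1,Z_n(b)\}$, by \eqref{record} and the case $A=B$ of the definition of $Z_n(b)$. Lemma \ref{stopping} with $t=k+1$ therefore yields
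$$
1=\oint|f|^w\intd\mu\leq\sum_{b\geq1}p^{K+1-b}\min\{1,Z_n(b)\}.
$$
The right-hand side tends to zero by dominated convergence, a contradiction.
\end{proof}

\section{Weyl-type estimates}

In this section we remove the factor $X^\eps$ from \eqref{mean value}, and show that small values of $f$ contribute little to higher moments.

\begin{theorem}\label{tail theorem}
For $0<\lambda\leq1$ and $t\geq w+1$ we have, uniformly in $X$,
$$
X^K\int_{\{\valpha\,:\,|f(\valpha;X)|\leq\lambda\}}|f(\valpha;X)|^t\intd\valpha\ll\lambda^{1/2}.
$$
\end{theorem}

We quote the following standard form of Weyl's inequality; see \cite[Proposition 4.3]{gt}. It is stated there for the basis $\binom td$, and one passes to monomials on multiplying $q$ by $k!$.

\begin{lemma}[Weyl]\label{weyl}
There is a constant $C=C(k)$ with the following property. If $0<\lambda\leq\frac12$, $Y\in\N$, and the real numbers $\theta_0,\dots,\theta_k$ satisfy
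$$
\Bigl|\E_{t\in[Y]}e(\theta_0+\theta_1t+\dots+\theta_kt^k)\Bigr|\geq\lambda ,
$$
then some positive integer $q\leq\lambda^{-C}$ satisfies $\norm{q\theta_d}\leq\lambda^{-C}Y^{-d}$ for all $1\leq d\leq k$.
\end{lemma}

It is convenient to parametrise the major arcs by a space which does not depend on $X$.

\begin{definition}
Give $(\Q/\Z)^N\times\R^N$ the product of counting measure and Lebesgue measure. Let $\Gamma(Q)$ be the set of pairs $(\vr,\vbeta)$ such that $\vr$ has order at most $Q$ and $|\vbeta|_\infty\leq Q$. Put
$$
\pi_X(\vr,\vbeta)=\vr+\Delta_X^{-1}\vbeta\in\T^N,\qquad\M_X(Q)=\pi_X(\Gamma(Q)).
$$
\end{definition}

Distinct points of order at most $Q$ are at least $Q^{-2}$ apart. So for $X>2Q^3$ the map $\pi_X$ is injective on $\Gamma(Q)$, and multiplies measures by $X^{-K}$. For $\vr$ of order $q$, write
$$
S(\vr)=\E_{\vz\in[q]^2}e(\vr\cdot\vF(\vz)),\qquad I(\vbeta)=\int_{[0,1]^2}e(\vbeta\cdot\vF(\vgamma))\intd\vgamma .
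$$
Then on $\Gamma(Q)$ we have
\begin{equation}\label{approximation}
f(\pi_X(\vr,\vbeta);X)=S(\vr)I(\vbeta)+O(Q^2/X).
\end{equation}
To see this, tile all but a proportion $O(q/X)$ of $[X]^2$ by squares of side $q$. The phase is $\vr\cdot\vF(\vx)+\vbeta\cdot\vF(\vx/X)$. On each square the first term runs through a full period, and the second varies by $O(Qq/X)$.

\begin{lemma}\label{large values}
There is a constant $C_0\geq1$ such that if $0<\lambda\leq\frac12$ and $|f(\valpha;X)|\geq\lambda$, then $\valpha\in\M_X(\lambda^{-C_0})$.
\end{lemma}

\begin{proof}
Regard the $\alpha_i$ as real numbers. Call $\theta$ \emph{$d$-major} if $\norm{q\theta}\leq\lambda^{-O(1)}X^{-d}$ for some positive integer $q\leq\lambda^{-O(1)}$. A fixed rational linear combination of $d$-major numbers is $d$-major. It suffices to show that each $\alpha_i$ is $k_i$-major, and we do so by downward induction on $d=k_i$.

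Let $\vv=(1,m)$ with $0\leq m\leq k$. The lines parallel to $\vv$ divide $[X]^2$ into $O(X)$ progressions $\{\vz+t\vv:t\in[Y]\}$, with $\vz\in\Z^2$, $|\vz|\ll X$ and $Y\leq X$. On one of them the sum of $e(\valpha\cdot\vF)$ has modulus $\gg\lambda X$, which forces $Y\gg\lambda X$. By Lemma \ref{weyl}, the coefficient of $t^d$ in $\valpha\cdot\vF(\vz+t\vv)$ is $d$-major. This coefficient is
$$
\sum_{k_i=d}\alpha_iF_i(1,m)+\sum_{k_i>d}\alpha_in_i ,
$$
for certain integers $n_i\ll X^{k_i-d}$. The second sum is $d$-major by the induction hypothesis, and hence so is the first. A non-zero form of degree $d$ cannot vanish at all $k+1$ points $(1,m)$. Each $\alpha_i$ with $k_i=d$ is therefore a fixed rational linear combination of the $k+1$ values of the first sum, and is $d$-major.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tail theorem}]
By summing over dyadic ranges of $|f|$, it suffices to prove that
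\begin{equation}\label{level set}
X^K\meas\{\valpha:|f(\valpha;X)|\geq\lambda\}\ll\lambda^{-w-1/2}\qquad(0<\lambda\leq\tfrac12).
\end{equation}
Put $Q=\lambda^{-C_0}$ and $Y=\lceil C_1Q^3\rceil$. We take the constant $C_1>2$ so large that the error in \eqref{approximation} is at most $\lambda/4$ at all scales $X\geq Y$. Fix $\eps=1/(6C_0)$, so that $Y^\eps\ll\lambda^{-1/2}$. If $X\leq Y$, then \eqref{level set} follows from \eqref{mean value} and Chebyshev's inequality.

Suppose that $X>Y$. By Lemma \ref{large values}, the set in \eqref{level set} equals $\pi_X(E)$ for some $E\subset\Gamma(Q)$. Applying \eqref{approximation} at both scales shows that $|f(\valpha;Y)|\geq\lambda/2$ on $\pi_Y(E)$. Using \eqref{mean value} at the scale $Y$, we conclude that
\[
X^K\meas\pi_X(E)=\meas E=Y^K\meas\pi_Y(E)\ll Y^\eps\lambda^{-w}\ll\lambda^{-w-1/2}.\qedhere
\]
\end{proof}

\section{The Asymptotic Formula}

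Let $R(X)$ be the number of solutions to \eqref{system} with all $\vx_j\in[X]^2$. Put
$$
\mathcal S(\vr)=\prod_{j=1}^sS(c_j\vr),\qquad\mathcal I(\vbeta)=\prod_{j=1}^sI(c_j\vbeta).
$$

\begin{theorem}\label{asymptotic}
Let $s\geq w+1$. Then the singular series and singular integral
$$
\mathfrak S=\sum_{\vr\in(\Q/\Z)^N}\mathcal S(\vr),\qquad\mathfrak J=\int_{\R^N}\mathcal I(\vbeta)\intd\vbeta
$$
converge absolutely, and $X^{K-2s}R(X)\to\mathfrak S\mathfrak J$ as $X\to\infty$. If $\vc$ is a non-singular choice of coefficients whose entries sum to zero, then $\mathfrak S\mathfrak J>0$.
\end{theorem}

\begin{proof}
Write $\mathcal F(\valpha)=\prod_jf(c_j\valpha)$, so that $R(X)=X^{2s}\oint\mathcal F\intd\valpha$. We have $|\mathcal F(\valpha)|\leq\sum_j|f(c_j\valpha)|^s$, and each map $\valpha\mapsto c_j\valpha$ preserves measure. Theorem \ref{tail theorem} with $\lambda=1$ thus gives
\begin{equation}\label{total}
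X^K\oint|\mathcal F|\intd\valpha\ll1 .
\end{equation}
Let $Q$ be large. If $\valpha\notin\M_X(Q)$, then $c_j\valpha\notin\M_X(Q/|c_j|)$, so that $f(c_j\valpha)\ll Q^{-1/C_0}$ for every $j$, by Lemma \ref{large values}. A second application of Theorem \ref{tail theorem} gives
\begin{equation}\label{minor}
X^K\int_{\T^N\setminus\M_X(Q)}|\mathcal F|\intd\valpha\ll Q^{-1/(2C_0)}.
\end{equation}
Since $c_j\pi_X(\vr,\vbeta)=\pi_X(c_j\vr,c_j\vbeta)$, it follows from \eqref{approximation} that for fixed $Q$ we have
\begin{equation}\label{major}
\lim_{X\to\infty}X^K\int_{\M_X(Q)}\mathcal F\intd\valpha=\sum_{\ord\vr\leq Q}\mathcal S(\vr)\int_{|\vbeta|_\infty\leq Q}\mathcal I(\vbeta)\intd\vbeta .
\end{equation}
The same holds with $|\mathcal F|$, $|\mathcal S|$ and $|\mathcal I|$ in place of $\mathcal F$, $\mathcal S$ and $\mathcal I$, and by \eqref{total} the resulting product is bounded independently of $Q$. Neither factor vanishes, since $\mathcal S(0)=\mathcal I(0)=1$ and $\mathcal I$ is continuous. Hence $\mathfrak S$ and $\mathfrak J$ converge absolutely. Letting $Q\to\infty$ in \eqref{minor} and \eqref{major} gives the stated limit.

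We turn to positivity, where the argument is the usual one. The function $\mathcal I$ is the Fourier transform of the distribution of $\vP$ on $[0,1]^{2s}$. As $\mathcal I$ is integrable, this distribution has a continuous density, whose value at the origin is $\mathfrak J$. After a translation and dilation, $\vP$ has a non-singular zero in $(0,1)^{2s}$. By the implicit function theorem, the set of $\vgamma\in[0,1]^{2s}$ with $|\vP(\vgamma)|_\infty\leq\tau$ has measure $\gg\tau^N$ for small $\tau$. Thus $\mathfrak J>0$.

For each prime $p$, let $\sigma_p$ be the sum of $\mathcal S(\vr)$ over those $\vr$ whose order is a power of $p$. The Chinese remainder theorem and absolute convergence give $\mathfrak S=\prod_p\sigma_p$ and $\sum_p|\sigma_p-1|<\infty$. It therefore suffices to show that each $\sigma_p$ is positive. By orthogonality,
$$
\sigma_p=\lim_{h\to\infty}p^{hN}\meas\{\vx\in\Z_p^{2s}:\vP(\vx)\equiv0\bmod p^h\}.
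$$
After a dilation, $\vP$ has a non-singular zero in $\Z_p^{2s}$. Hensel's lemma then shows that the measure above is $\gg_pp^{-hN}$, so $\sigma_p>0$.
\end{proof}

\section{Density bounds for solution-free sets}\label{density section}

We can now prove the main theorem.

\begin{theorem}\label{main theorem}
Let $\Phi\in\Z[x,y]$ be a binary form of degree $k\geq2$ and differential dimension $N$, and let $s\geq2N(k+1)+3$. Let $\vc\in\Z^s$ be a non-singular choice of coefficients for $\Phi$ whose entries sum to zero. If $X\geq3$ and $A\subset[X]^2$, and every solution of \eqref{system} in $A^s$ is diagonal, then
$$
|A|\ll_{\vc,\Phi}X^2(\log\log X)^{-1/(s-1)}.
$$
\end{theorem}

\begin{remark}
The system in \cite[Theorem 5.1]{prendiville} also includes the equations with $u+v\geq k$, which hold automatically because the $c_j$ sum to zero. By \eqref{sizes} we have $2N(k+1)+3\leq4kN$, so the range of $s$ in that theorem is covered for every $\Phi$.
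\end{remark}

Let $\delta(X)$ be the largest value of $|A|/X^2$ among sets $A\subset[X]^2$ containing only diagonal solutions to \eqref{system}. The theorem rests on the following relation between two scales.

\begin{lemma}\label{increment}
Under the hypotheses of Theorem \ref{main theorem}, there are constants $\kappa>0$ and $C\in\N$, with $C\geq2$, such that for all integers $L\geq2$ and $X\geq L^C$ we have
$$
\delta(X)\leq\delta(L)-\kappa\delta(L)^s+C/L .
$$
\end{lemma}

\begin{proof}[Deduction of Theorem \ref{main theorem} from Lemma \ref{increment}]
Put $L_j=2^{C^j}$ and $d_j=\delta(L_j)+3C/L_j$. Since $L_{j+1}=L_j^C\geq2L_j$, the lemma gives
$$
d_j-d_{j+1}\geq\kappa\delta(L_j)^s+C/(2L_j)\gg d_j^s .
$$
Hence $d_{j+1}^{1-s}-d_j^{1-s}\geq(s-1)d_j^{-s}(d_j-d_{j+1})\gg1$, and so $d_j\ll j^{-1/(s-1)}$. Given a large $X$, take $j$ maximal with $L_{j+1}\leq X$. Then $j\gg\log\log X$, and $\delta(X)\leq d_j$ by the lemma.
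\end{proof}

To prove Lemma \ref{increment} we need a classical result of Vinogradov on small fractional parts. We recall how it follows from Weyl's inequality.

\begin{lemma}\label{fractional}
Let $1\leq d\leq k$, $\theta\in\R$ and $0<\nu\leq\frac12$. Then $\norm{q^d\theta}\leq\nu$ for some positive integer $q\leq\nu^{-O(1)}$.
\end{lemma}

\begin{proof}
Suppose that no $q\in[Y]$ satisfies the inequality. Then $W(t)=\max\{0,1-\norm{t}/\nu\}$ vanishes at $q^d\theta$ for all $q\in[Y]$. The Fourier coefficients of $W$ are non-negative and sum to $1$, with $\widehat W(0)=\nu$ and $\widehat W(h)\leq(\pi^2\nu h^2)^{-1}$. Those with $|h|>\nu^{-2}$ sum to at most $\nu/2$. So there is a positive integer $h\leq\nu^{-2}$ with $|\E_{q\in[Y]}e(h\theta q^d)|\geq\nu/2$. Lemma \ref{weyl} now provides a multiple $q\leq\nu^{-O(1)}$ of $h$ with
$$
\norm{q^d\theta}\leq q^{d-1}\norm{q\theta}\leq\nu^{-O(1)}Y^{-d}.
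$$
This is a contradiction when $Y=\lceil\nu^{-C}\rceil$ and $C$ is a sufficiently large constant.
\end{proof}

A \emph{grid of side $L$} is a set $\vz+q[L]^2$ with $\vz\in\Z^2$ and $q\in\N$.

\begin{lemma}\label{phase}
There is a constant $C=C(k)$ for which the following holds. Let $L\geq2$ and $X\geq L^C$ be integers. Suppose that $g:[X]^2\to[-1,1]$ has non-negative sum over every grid of side $L$ contained in $[X]^2$. Then every $H\in\R[x,y]$ of degree at most $k$ satisfies
\begin{equation}\label{phase bound}
\Bigl|\E_{\vx\in[X]^2}g(\vx)e(H(\vx))\Bigr|\leq\E_{\vx\in[X]^2}g(\vx)+O(1/L).
\end{equation}
\end{lemma}

\begin{proof}
List the monomials of degree at most $k$ as $m_0=1,m_1,m_2,\dots$, in non-decreasing order of degree. We show by induction on $t$ that there is an integer $C_t\geq2$ such that \eqref{phase bound} holds whenever $X\geq L^{C_t}$ and $H$ lies in the span of $m_0,\dots,m_t$. For $t=0$ take $C_0=2$. Tiling by squares of side $L$ gives $\E g\geq-2L/X\geq-2/L$, which suffices.

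Let $t\geq1$. Write $d$ for the degree of $m_t$ and $\theta$ for its coefficient in $H$, and put $Y=L^{C_{t-1}}$. By Lemma \ref{fractional} there is $q\leq Y^{O(1)}$ with $\norm{q^d\theta}\leq Y^{-d-1}$. Choose $C_t$ so large that $L^{C_t}\geq qYL$. A square of side $qY$ is a disjoint union of grids $\vz+q[Y]^2$, so such grids tile all but a proportion $O(1/L)$ of $[X]^2$. On each of them we have
$$
H(\vz+q\vy)=q^d\theta\,m_t(\vy)+H_{\vz}(\vy),
$$
with $H_{\vz}$ in the span of $m_0,\dots,m_{t-1}$. For $\vy\in[Y]^2$ the first term is within $1/Y$ of an integer. The function $\vy\mapsto g(\vz+q\vy)$ on $[Y]^2$ inherits the hypothesis on $g$, so by induction
$$
\Bigl|\E_{\vy\in[Y]^2}g(\vz+q\vy)e(H(\vz+q\vy))\Bigr|\leq\E_{\vy\in[Y]^2}g(\vz+q\vy)+O(1/L).
$$
Averaging over the grids gives \eqref{phase bound}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{increment}]
We take $C$ large, so that $X$ is large. For $g:[X]^2\to[-1,1]$ put $\widehat g(\valpha)=\E_{\vx\in[X]^2}g(\vx)e(\valpha\cdot\vF(\vx))$. Given $s$ such functions, define
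$$
T(g_1,\dots,g_s)=X^{K-2s}\sum_{\vP(\vx_1,\dots,\vx_s)=0}\ \prod_{j=1}^sg_j(\vx_j)=X^K\oint\prod_{j=1}^s\widehat g_j(c_j\valpha)\intd\valpha .
$$
As $w+2$ is even, orthogonality and Theorem \ref{tail theorem} give $\oint|\widehat g_j|^{w+2}\leq\oint|f|^{w+2}\ll X^{-K}$. Since $s-1\geq w+2$ and $|\widehat g_j|\leq1$, H\"older's inequality yields
\begin{equation}\label{control}
|T(g_1,\dots,g_s)|\ll\min_j\|\widehat g_j\|_\infty .
\end{equation}

Let $A\subset[X]^2$ attain the density $\delta(X)$, and put $\delta=\delta(L)$ and $g=\delta-1_A$. By translation-dilation invariance, each set $\{\vy\in[L]^2:\vz+q\vy\in A\}$ contains only diagonal solutions, and so has at most $\delta L^2$ elements. Thus Lemma \ref{phase} applies to $g$, and gives
\begin{equation}\label{uniform}
\|\widehat g\|_\infty\leq\delta-\delta(X)+O(1/L).
\end{equation}

Theorem \ref{asymptotic} shows that $T(\delta,\dots,\delta)\gg\delta^s$. At most $X^4$ lines contain two points of $[X]^2$, and each contains at most $X$ such points, so there are $O(X^{s+4})$ diagonal tuples. Since $s\geq K+5$, it follows that $T(1_A,\dots,1_A)\ll1/X$. The difference between these two values of $T$ telescopes into $s$ terms, each with $g$ as one of its arguments. By \eqref{control} and \eqref{uniform},
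$$
\delta^s\ll\|\widehat g\|_\infty+1/X\leq\delta-\delta(X)+O(1/L),
$$
which rearranges to the required inequality.
\end{proof}

It remains to deduce Theorem \ref{single theorem}. Every solution of \eqref{system} satisfies \eqref{single}, so we need only compare the conditions on $s$. The space $V_d$ consists of binary forms of degree $d$ and is spanned by $k-d+1$ derivatives. Hence
$$
N\leq\sum_{d=1}^k\min\{d+1,k-d+1\}\leq\tfrac14(k+2)^2-1 .
$$
This gives $2N(k+1)+3\leq\frac12(k+1)(k+2)^2$, and Theorem \ref{main theorem} applies.

\end{document}
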